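\documentstyle[11pt]{article}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{example}[lemma]{Example}
\def\tens{\otimes}
\def\eps{\epsilon}
\def\id{{\rm id}}
\def\Ad{{\rm Ad}}
\def\Hom{{\rm Hom}}
\def\und#1{{\underline{#1}}}
\def\proof{\goodbreak\noindent{\bf Proof\quad}}
\def\endproof{{\ \hbox{$\sqcup$}\llap{\hbox{$\sqcap$}}}\bigskip}

\begin{document}

\begin{center}
{\LARGE BRAIDED GAUGE FIELDS FROM A SINGLE\\[4pt] CONVOLUTION EQUATION}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent{\bf Abstract} We give a short proof of Majid's theorem that the strong connections on a trivial braided principal bundle correspond to gauge fields on the base. In a suitable convolution ring, a coaction becomes multiplication by one invertible element and the braided adjoint coaction becomes conjugation by it. Both directions of the theorem are then read off from one equation. The proof holds in a general Abelian braided category and needs no braid diagrams.
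\end{quote}

\section{Introduction}

A connection on a trivial principal bundle is classically the same thing as a gauge field on the base. For noncommutative algebras there are more connections than this, and those which come from the base are the `strong' ones. Majid proved this for a structure group which is a Hopf algebra in a braided category \cite[Proposition~3.3]{Ma:dia}, as the main result of his theory of trivial braided bundles. His proof is a diagrammatic calculation in six parts. It checks the axioms for the trivial connection, checks them again for the gauge field term, and then treats the two outputs of the reconstructed gauge field separately. It draws on an earlier calculation of the coaction on the inverse trivialisation and on the antihomomorphism property of the braided antipode.

The passage from gauge fields to connections is due to Brzezi\'nski and Majid, for quantum groups in \cite{BM:gau} and for coalgebras in \cite{BM:coa}. Hajac introduced strong connections and proved the converse for Hopf algebras over a field, allowing general differential calculi \cite[Proposition~2.2]{Haj}. Later treatments for modules over a commutative ring include the description of strong connections as splittings in \cite{DGH} and their classification for cleft extensions by Hopf algebroids in \cite[Section~5]{BB}.

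In this paper we prove the full braided theorem by elementary manipulation of the equation $\Phi*\omega=d\Phi+A*\Phi$, which relates a connection $\omega$ to its gauge field $A$ through the trivialisation $\Phi$. Applying the coaction shows that $\omega$ is covariant exactly when $A$ is invariant. The Leibniz rule shows that $\omega$ is strong exactly when $A$ is strongly horizontal. The remaining axiom for a connection is then automatic. Since the two steps are equivalences, there is no converse to prove and the trivial connection needs no separate treatment. We do not use the inverse Galois map, the isomorphism $P\cong M\tens B$, flatness over the base, or any property of the antipode beyond its definition.

The closest earlier argument is Hajac's. The idea of combining invariance with strong horizontality is his, as is the unbraided form of our equation (\ref{D}). He obtains invariance from a Sweedler calculation with three different coactions \cite[Lemma~2.3, Corollary~2.4]{Haj} and relies on \cite{BM:gau} for the construction of connections. Taking convolution inverses in $\Hom(B,P\tens B)$, and the invariant morphism $\pi$ below, are standard in the theory of cleft extensions \cite{DT}\cite[Section~7.2]{Mon}. Our contribution is to keep the whole argument, including 1-forms and the adjoint coaction, inside one such ring. The covariance calculations, braided or not, then reduce to cancelling an invertible element.

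The complete proof is Lemma~\ref{dict} and Proposition~\ref{main}. The last two sections are independent of it. One applies the same lemma to general bundles, and the other gives an anyonic example.

\subsection*{Preliminaries}

As in \cite{Ma:dia}, we work in an Abelian braided category whose tensor product is additive and preserves kernels and cokernels in each variable. The braiding is $\Psi$ and associativity isomorphisms are suppressed. A morphism {\em has values in} a subobject if it factors through it. Throughout, $B$ is a braided group, i.e.\ a Hopf algebra in the category, with unit $\eta$, counit $\eps$, coproduct $\Delta$ and antipode $S$; see \cite{Ma:book}. Its adjoint coaction is
\[ \Ad=(\id\tens\cdot)\circ(\Psi\tens\id)\circ(S\tens\id\tens\id)\circ(\Delta\tens\id)\circ\Delta. \]

Right $B$-comodules form a monoidal category, the coaction on $V\tens W$ being $(\id\tens\id\tens\cdot)\circ(\id\tens\Psi\tens\id)\circ(\beta_V\tens\beta_W)$. Its morphisms are called intertwiners and its algebras are called comodule algebras. For the latter, the coaction is an algebra homomorphism into the braided tensor product algebra. We fix a comodule algebra $P$ with coaction $\delta$ and invariant subalgebra $M=\ker(\delta-\id\tens\eta)$.

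The universal 1-forms are the bimodule $\Omega^1P=\ker(\cdot:P\tens P\to P)$, with $d=\eta_P\tens\id-\id\tens\eta_P$. These constructions take place in the category of comodules. Hence $d$ is an intertwiner, and
\[ \Omega=P\oplus\Omega^1P, \]
with the product of two 1-forms set to zero, is a comodule algebra. We denote its coaction by $\delta$ as well. The {\em strongly horizontal} forms $N=(\Omega^1M)P$ are the image of $\Omega^1M\tens P$ under multiplication. They form an $(M,P)$-sub-bimodule of $\Omega^1P$, and
\begin{equation}\label{N}
(M\tens M)\cap\Omega^1P=\Omega^1M\subseteq N\subseteq M\tens P.
\end{equation}

For a comodule $(V,\beta)$, an algebra $Q$, and morphisms $f:V\to Q$ and $g:B\to Q$, convolution is $f*g=\cdot\circ(f\tens g)\circ\beta$. When $V=B$ we take $\beta=\Delta$. This makes $\Hom(B,Q)$ an ordinary ring with unit $1=\eta_Q\circ\eps$, and $\Hom(V,Q)$ a right module over it. Algebra homomorphisms out of $Q$ preserve $*$, and $(f*g)\circ h=(f\circ h)*g$ for any intertwiner $h:W\to V$. For $P$-valued $f,g$ we write $df=d\circ f$, and the Leibniz rule reads $d(f*g)=df*g+f*dg$.

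\section{Coactions and Connections in a Convolution Ring}

From now on $Q=\Omega\und\tens B$ is the braided tensor product algebra, and all convolutions are taken in $Q$. We regard $\Omega$ as a subalgebra via $\id\tens\eta$. Thus $f:V\to\Omega$ is {\em invariant} when $\delta\circ f=f$. We denote the inclusion of the other factor by
\[ t=\eta_\Omega\tens\id:B\to Q. \]
It plays the role of the generic element of the structure group.

\begin{lemma}\label{dict}
The element $t$ is convolution-invertible, and for $f:V\to\Omega$ and $g:B\to\Omega$,
\[ f*t=(f\tens\id)\circ\beta,\qquad t^{-1}*g*t=(g\tens\id)\circ\Ad. \]
In particular, $f$ is an intertwiner {\em iff} $\delta\circ f=f*t$.
\end{lemma}
\proof Since $t$ is an algebra homomorphism, the antipode axiom gives $t^{-1}=t\circ S$. The product of $Q$ restricts to the identity on $\Omega\tens B$, which is the first formula. It restricts to $\Psi$ on $B\tens\Omega$, so by naturality
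\[ t^{-1}*g=\Psi\circ(S\tens g)\circ\Delta=(g\tens\id)\circ\Psi\circ(S\tens\id)\circ\Delta. \]
Convolving on the right with $t$ applies $\Delta$ once more and multiplies its second output into the $B$ factor. The result is $(g\tens\id)\circ\Ad$. \endproof

Next, let $\tilde\chi=(\cdot\tens\id)\circ(\id\tens\delta):P\tens P\to P\tens B\subseteq Q$. This is a left $P$-module morphism. On $M\tens P$ it equals $\delta\circ\cdot$, because $\delta$ is multiplicative and trivial on $M$. From this and the definition of $d$,
\begin{equation}\label{chi}
\tilde\chi|_N=0,\qquad \tilde\chi\circ df=\delta\circ f-f\quad\mbox{for $P$-valued $f$.}
\end{equation}

A {\em connection} in \cite{Ma:dia} is a morphism $\omega:B\to\Omega^1P$ which vanishes on $\eta$, obeys $\tilde\chi\circ\omega=\eta_P\tens(\id-\eta\circ\eps)$, and intertwines $\Ad$ with $\delta$. By the lemma these conditions read:

\medskip
(C1) $\omega\circ\eta=0$ and $\tilde\chi\circ\omega=t-1$.

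(C2) $\delta\circ\omega=t^{-1}*\omega*t$.
\medskip

\noindent Its projection is $\Pi=\cdot\circ(\id\tens\omega)\circ\tilde\chi$ on $\Omega^1P$, and it is {\em strong} if $(\id-\Pi)\circ d$ has values in $N$. Write $u=\id_P$. Since $\omega\circ\eta=0$ we have $\Pi\circ d=u*\omega$, so strongness reads:

\medskip
(C3) $D:=du-u*\omega$ has values in $N$.
\medskip

\noindent Each of the three conditions makes sense for an arbitrary morphism $\omega:B\to\Omega^1P$.

\section{Gauge Fields on Trivial Braided Bundles}

A {\em trivial braided principal bundle} is a comodule algebra $P$ together with a morphism $\Phi:B\to P$ such that:

\medskip
(T) $\Phi$ is a convolution-invertible intertwiner for the coaction $\Delta$ on $B$, and $\Phi\circ\eta=\eta_P$.
\medskip

\noindent The definition in \cite{Ma:dia} also asks that $P$ be flat over $M$, which we will not need. We can now prove the main result.

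\begin{propos}\label{main}
On a trivial braided principal bundle, the formulae
\[ \omega=\Phi^{-1}*d\Phi+\Phi^{-1}*A*\Phi,\qquad A=\Phi*\omega*\Phi^{-1}-d\Phi*\Phi^{-1} \]
are inverse bijections between strong connections $\omega$ and gauge fields, i.e.\ morphisms $A:B\to\Omega^1M$ with $A\circ\eta=0$.
\end{propos}
\proof Each formula is equivalent to
\begin{equation}\label{eq}
\Phi*\omega=d\Phi+A*\Phi,
\end{equation}
so they are inverse bijections on all of $\Hom(B,\Omega^1P)$. Let $\omega,A$ be any pair related in this way. Composing (\ref{eq}) with $\eta$ gives $\omega\circ\eta=A\circ\eta$.

(a) {\em (C2) holds iff $A$ is invariant.} Both $\Phi$ and $d\Phi$ are intertwiners, so $\delta$ multiplies each on the right by $t$. We apply $\delta$ to (\ref{eq}) and multiply on the right by $t^{-1}$:
\[ \Phi*\left(t*(\delta\circ\omega)*t^{-1}\right)=d\Phi+(\delta\circ A)*\Phi. \]
Comparing with (\ref{eq}), we see that $t*(\delta\circ\omega)*t^{-1}=\omega$ iff $\delta\circ A=A$.

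(b) {\em (C3) holds iff $A$ has values in $N$.} The morphism $\pi=u*\Phi^{-1}$ has values in $M$, since $\delta\circ\pi=u*t*(\Phi*t)^{-1}=\pi$. Substituting $u=\pi*\Phi$ in $D$ and using the Leibniz rule and (\ref{eq}),
\begin{equation}\label{D}
D=(d\pi-\pi*A)*\Phi.
\end{equation}
Also $D\circ\Phi=d\Phi-\Phi*\omega=-A*\Phi$, so that $A=-(D\circ\Phi)*\Phi^{-1}$. As $N$ is an $(M,P)$-bimodule containing $\Omega^1M$, these two expressions show that if either of $A,D$ has values in $N$ then so does the other.

(c) {\em (C2) and (C3) both hold iff $A$ has values in $\Omega^1M$.} The coaction on $M\tens P$ is $\id\tens\delta$, whose invariant subobject is $M\tens M$ because $M\tens(\ )$ preserves kernels. By (\ref{N}), the invariant subobject of $N$ is therefore $\Omega^1M$. Now use (a) and (b).

(d) {\em In that case (C1) holds iff $A\circ\eta=0$.} Here $A*\Phi$ has values in $N$, so applying $\tilde\chi$ to (\ref{eq}) and using (\ref{chi}) gives $\Phi*(\tilde\chi\circ\omega)=\Phi*t-\Phi$. Hence $\tilde\chi\circ\omega=t-1$ automatically, and only $\omega\circ\eta=0$ remains.

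Parts (c) and (d) together are the assertion. \endproof

Part (a) also applies with $d\Phi$ omitted. It then says that $\Gamma:B\to P$ intertwines $\Ad$ with $\delta$ iff $\Phi*\Gamma*\Phi^{-1}$ has values in $M$. This is what matches global with local gauge transformations in \cite[Proposition~3.4]{Ma:dia}.

\section{General Braided Principal Bundles}

We now drop the trivialisation and assume instead the Galois condition, that the morphism $\chi:P\tens_MP\to P\tens B$ induced by $\tilde\chi$ is invertible. The same lemma gives the two global correspondences of \cite[Propositions~2.1 and~2.2]{Ma:dia}, again without flatness.

\begin{propos}
Suppose that $\chi$ is invertible.

(a) The map $\omega\mapsto\Pi$ is a bijection from connections to idempotent left $P$-linear intertwiners $\Pi:\Omega^1P\to\Omega^1P$ which vanish on $P(\Omega^1M)P$ and obey $\tilde\chi\circ\Pi=\tilde\chi$.

(b) The map $\Gamma\mapsto u*\Gamma$ is an anti-isomorphism from the group of convolution-invertible unital intertwiners $(B,\Ad)\to P$ to the group of invertible unital left $M$-linear intertwiners $P\to P$.
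\end{propos}
\proof For any left $P$-module $X$ we have
\[ \Hom(B,X)\cong\Hom_P(P\tens B,X)\cong\Hom_P(P\tens_MP,X)\cong\Hom_M(P,X), \]
and the composite is $g\mapsto u*g$. Taking $X=Q$ shows that $u$ can be cancelled on the left. For $X=P$ or $\Omega^1P$, the morphism $u*g$ is an intertwiner iff $u*t*(\delta\circ g)=u*g*t$, hence iff $\delta\circ g=t^{-1}*g*t$. Also $(u*g)\circ\eta_P=g\circ\eta$.

(a) The morphism $\cdot\circ(\id\tens d)$ projects the free module $P\tens P$ onto $\Omega^1P$ along $P\tens\eta_P$. So left $P$-linear $\Pi$ correspond to morphisms $h=\Pi\circ d$ with $h\circ\eta_P=0$, the inverse being $\Pi=\cdot\circ(\id\tens h)|_{\Omega^1P}$. One is an intertwiner iff the other is. By the Leibniz rule, $\Pi$ vanishes on $P(\Omega^1M)P=P(dM)P$ iff $h$ is left $M$-linear. By the first paragraph, such intertwiners are exactly $h=u*\omega$ for a unique $\omega$ obeying (C2) and $\omega\circ\eta=0$, and then $\Pi=\cdot\circ(\id\tens\omega)\circ\tilde\chi$.

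The condition $\tilde\chi\circ\Pi=\tilde\chi$ can be tested after composing with $d$. It becomes $u*(\tilde\chi\circ\omega)=u*(t-1)$, which is the rest of (C1). Finally $\Pi$ factors through $\tilde\chi$, so $\tilde\chi\circ(\id-\Pi)=0$ implies $\Pi^2=\Pi$.

(b) The first paragraph gives the bijection if invertibility is omitted on both sides. The condition $\delta\circ\Gamma=t^{-1}*\Gamma*t$ equates two ring homomorphisms, so it is preserved by products and inverses. Since $u*\Gamma$ is an intertwiner, $(u*\Gamma')\circ(u*\Gamma)=u*\Gamma*\Gamma'$. We thus have an anti-isomorphism of monoids, and restrict it to the invertible elements. \endproof

The first chain of isomorphisms is standard in Hopf--Galois theory. For ordinary quantum groups, (a) is in \cite{BM:gau}\cite{Ma:rem}, with a description by left $M$-linear maps in \cite[Proposition~2.1]{DGH}, and (b) is in \cite{Brz:tra}.

\section{Example: The Anyonic Line}

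Parts (a) and (b) of the proof of Proposition~\ref{main} allow (C2) and (C3) to be tested separately. We use them to show that neither can be omitted, in the anyonic model of \cite[Section~5]{Ma:dia}. Non-strong connections for ordinary Hopf algebras were given in \cite{Haj}.

Let $q$ be a primitive cube root of unity in a field $k$. We work with vector spaces graded modulo 3, with $\Psi(v\tens w)=q^{|v||w|}w\tens v$. Take $M=k[\theta]/\theta^3$ and $B=k[\xi]/\xi^3$, where $\theta,\xi$ have degree 1 and $\xi$ is primitive. Let $P=M\und\tens B$ with coaction $\id\tens\Delta$ and $\Phi=\eta_M\tens\id$. For $x\in\Omega^1P$ of degree 2, let $A_x$ send $1,\xi,\xi^2$ to $0,0,x$. Then $\Phi^{-1}*A_x*\Phi=A_x$, so the solution of (\ref{eq}) is $\omega_x=\Phi^{-1}*d\Phi+A_x$.

\begin{example}
For $x=(d\theta)\xi$, the morphism $\omega_x$ obeys (C1) and (C3) but not (C2). For $y=\xi\,d\theta-q(d\theta)\xi$, the morphism $\omega_y$ is a connection which is not strong.
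\end{example}
\proof By (\ref{chi}) and left linearity, $\tilde\chi$ kills $x$ and $y$. Hence $\omega_x,\omega_y$ inherit (C1) from the connection $\omega_0$. Put $\tau=t(\xi)$, so that $\delta(\xi)=\xi+\tau$ and $\tau\,d\theta=q(d\theta)\tau$ in $Q$. Then $x$ lies in $N$ but $\delta(x)=x+(d\theta)\tau\ne x$. On the other hand $\delta(y)=y$, but
\[ y=\xi\tens\theta-\xi\theta\tens1-q\,1\tens\theta\xi+q\,\theta\tens\xi \]
does not lie in $M\tens P$, and so does not lie in $N$. \endproof

\end{document}
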